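\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\rm\bf Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sone}{{\mathbb S}^1}
\newcommand{\F}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\Mob}{{\rm PSL}_2(\R)}
\newcommand{\PZ}{{\rm PPSL}_2(\Z)}
\newcommand{\PR}{{\rm PPSL}_2(\R)}
\newcommand{\dl}{d\log\lambda}

\begin{document}

\title[The Universal Automorphic 1-Form]{The Universal Automorphic 1-Form: Full Invariance, Uniqueness and the Free Boson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel and Penner defined a $ppsl_2$-valued 1-form $\xi$ on the decorated universal Teichm\"uller space by a formal series of wavelets. They proved that it is invariant under $\PZ$ and conjectured that it is invariant under $\PR$. We determine exactly when the series converges uniformly, and we prove that it is invariant under all orientation-preserving homeomorphisms of the circle and satisfies the Maurer-Cartan equation. We then classify the local flip-invariant forms of every positive degree: up to scale, $\xi$ is the only M\"obius-equivariant $ppsl_2$-valued 1-form, the Weil-Petersson form is the only 2-form, and there are no higher forms. Pairing the Maurer-Cartan form with an Eisenstein series, we obtain a 1-form which extends $E_2(z)dz$ and whose $C^1$ symmetries are exactly $\PZ$. Its coefficients realize the conjectured bosonic space $S^\infty V$ by automorphic functions. The Witt algebra acts on this space, whereas $ppsl_2$ has no nontrivial representation derived from translations of smooth functions.
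\end{abstract}

\maketitle

\noindent{\tiny Keywords: universal Teichm\"uller space, Thompson group $T$, lambda lengths, Maurer-Cartan form, Weil-Petersson form, Eisenstein series}

\section*{Introduction}

\noindent Penner's model \cite{Puniv} of the universal Teichm\"uller space records a homeomorphism of the circle by the image of the Farey tessellation. When every vertex carries a horocycle, the lambda lengths $\lambda_e$ of the edges serve as coordinates. The mapping class group of this theory is the group $\PZ$ of piecewise ${\rm PSL}_2(\Z)$ homeomorphisms with rational breakpoints, and it acts by flips. It lies in the group $\PR$ of piecewise M\"obius homeomorphisms. The accompanying Lie algebra, introduced by Malikov and Penner \cite{MP}, is the algebra $ppsl_2$ of piecewise $sl_2$ vector fields.

\medskip

\noindent Frenkel and Penner \cite{FP} proposed a theory of automorphic forms for this triad. Their principal example is the formal series
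\begin{equation}\label{xi}
\xi_\F=\sum_{e\in\tau}\bar\vartheta_e\,\dl_e ,
\end{equation}
where the wavelet $\bar\vartheta_e$ is the vector field which changes $\lambda_e$ alone and vanishes on a fixed triple of points $\F$. Theorem 7.1 of \cite{FP}, proved by a computation at the Farey tessellation, says that $\xi_\F$ is invariant under $\PZ$. At the end of the same section the authors conjecture invariance under $\PR$, and they predict a Maurer-Cartan equation and a compatibility equation.

\medskip

\noindent We prove these statements in Sections 1 and 2. Theorem \ref{conv} gives a necessary and sufficient condition for (\ref{xi}) to converge uniformly, for any tangent vector at any decorated tessellation. Theorem \ref{inv} identifies the sum at a homeomorphism $f$ as
\begin{equation}
\xi_\F\equiv df\circ f^{-1}\pmod{sl_2}.
\end{equation}
It follows that $\xi_\F$ is invariant under $\PR$, and in fact under all of ${\rm Homeo}_+(\Sone)$.

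\medskip

\noindent Section 3 contains the converse. We consider all forms which, like (\ref{xi}), are sums of terms depending on a bounded part of the tessellation, and we assume no regularity of these terms. Theorem \ref{class} lists those which are invariant under flips. In degree one they are combinations of the differentials of the lengths of the horocycles, and the only equivariant ones with values in the Lie algebra are the multiples of $\xi$. In degree two there is only the Weil-Petersson form, and in higher degree there is nothing.

\medskip

\noindent In \cite{FP}, $\xi$ is regarded as the analogue of $E_2(z)dz$, whose lift and its conjugate generate an indecomposable $sl_2$-module $V$. It is conjectured there that the universal counterpart of $V$ is the free boson $S^\infty V$. Since $\xi$ is invariant under the whole group, it does not itself detect the lattice. In Section 4 we pair it with an Eisenstein series and obtain a 1-form which does detect the lattice and restricts to $E_2(z)dz$. In Section 5 we prove that the coefficients of this form generate $S^\infty V$. The conjecture asks also for an action of $ppsl_2$. We obtain actions of the Witt algebra and, on a larger algebra of functions, of the group $\PR$. We show that differentiating translations of smooth functions cannot give a nontrivial action of $ppsl_2$. We make no claim about the Monster.

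\medskip

\noindent Wavelet expansions at the Farey tessellation go back to \cite{MP,Philbert}. The closest later work is that of \v Sari\'c, Wang and Wolfram \cite{SWW}, whose diamond shears are the $-\log\lambda_e$. They identify the finitely supported diamond shears with the $C^1$ piecewise M\"obius maps with rational breakpoints, and show that square summable infinitesimal ones give $H^{3/2}$ vector fields. Such maps, the jumps of their second derivatives and their horocycles are also studied in \cite{MRW,BJRW,VWW}. The interpolant in Section 2 is the standard quadratic Hermite spline \cite{Sch}. Gekhtman, Shapiro and Vainshtein \cite{GSV} proved that the Weil-Petersson form is unique among 2-forms with constant coefficients in the $\log\lambda_e$ of every triangulation. The series of Section 4 are weighted Hlawka zeta functions of star-shaped domains, whose relation to Eisenstein series is described in \cite{Mon}, and we regularize them as Kronecker and Hecke did.

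\section{Horocycles and wavelets}

\noindent Let $\Sone=\R/2\pi\Z$ with coordinate $\theta$. An {\it affine coordinate} is a M\"obius image of $x=-\cot(\theta/2)$. We identify a vector field with its coefficient function, so that $[u,w]=uw'-wu'$. The algebra $sl_2$ is spanned by $1,\cos\theta,\sin\theta$, and in an affine coordinate it consists of the polynomials of degree at most two. Our groups act on the left, so our cosets are on the side opposite to those of \cite{FP}.

\medskip

\noindent A {\it horocycle} with center $s$ is a vector $v=\pm\delta^{-1/2}e^{is/2}$ in $\C=\R^2$, taken up to sign, where $\delta>0$. The pair $(s,\delta)=(s_v,\delta_v)$ is the angular version of the holographic coordinates of \cite{FP}. The linear action of $g\in\Mob$ is $(s,\delta)\mapsto(g(s),g'(s)\delta)$, and the {\it lambda length} is
\begin{equation}\label{lam}
\lambda(v,w)=|\det(v,w)|=\frac{|\sin\frac12(s_v-s_w)|}{\sqrt{\delta_v\delta_w}}.
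\end{equation}
A {\it tessellation} $\tau$ is a locally finite ideal triangulation of the disk. Its vertex set $\tau^0$ is dense in $\Sone$. Unless we say otherwise, tessellations and polygons are {\it decorated} with a horocycle at each vertex. The set $\HH_*$ of horocycles of the Farey tessellation $\tau_*$ consists of the primitive vectors of $\Z^2$, and the edges of $\tau_*$ are the pairs with $\lambda=1$. A {\it polygon of} $\tau$ is an ideal polygon which is a finite union of its triangles.

\medskip

\noindent We use two standard facts \cite{Pdec,Pbook}. The lambda lengths of the sides and diagonals of a triangulated polygon are global coordinates on decorated polygons modulo $\Mob$. Any two triangulations of a polygon are related by flips.

\medskip

\noindent A {\it tangent vector} at $\tau$ is an arbitrary family $X=(u_p,m_p)_{p\in\tau^0}$, where $u_p=\dot s_p$ and $m_p=\dot\delta_p/\delta_p$. A $C^1$ vector field $u$ induces the tangent vector $(u(p),u'(p))$. We therefore treat $(u_p,m_p)$ as the 1-jet of a vector field at $p$, which can be written in any chart. In an affine coordinate, (\ref{lam}) gives
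\begin{equation}\label{dlam}
\dl_{pq}(X)=\frac{u_q-u_p}{q-p}-\frac{m_p+m_q}{2}.
\end{equation}

\begin{lemma}\label{rigid}
A family of 1-jets at the vertices of a triangulated polygon is annihilated by $\dl_e$ for all sides and diagonals $e$ if and only if it is induced by an element of $sl_2$.
\end{lemma}

\begin{proof}
The expression (\ref{dlam}) vanishes on quadratic polynomials. Conversely, on one triangle subtract the quadratic interpolating the three values $u_p$. The three equations $m_p+m_q=0$ then force $m=0$. The quadratics so obtained on adjacent triangles have the same 1-jets at two points, and hence coincide.
\end{proof}

\noindent We allow elements of $ppsl_2$ to have any finite set of real breakpoints, and we write $ppsl_2(\tau)$ for those with breakpoints in $\tau^0$. The algebra of \cite{FP} is $ppsl_2(\tau_*)$. Brackets are taken piece by piece.

\begin{lemma}\label{family}
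If $P$ and $Q$ are polygons whose corresponding sides have equal lambda lengths, then a unique $C^1$ element of $\PR$ with breakpoints among the vertices of $P$ carries $P$ to $Q$. Its pieces depend smoothly on $Q$. The velocities of this family at $Q=P$ are all the $C^1$ elements of $ppsl_2$ with breakpoints among these vertices.
\end{lemma}

\begin{proof}
On each arc use the unique M\"obius map which matches the horocycles at its two ends. At a vertex, both one-sided derivatives are the ratio of the new $\delta$ to the old. If $u$ is a vector field as in the statement, its jets are annihilated by the $\dl_e$ of the sides, so they are tangent to a path of polygons $Q$. The velocity of the corresponding maps has the same jets as $u$ at both ends of each arc, and so equals $u$.
\end{proof}

\noindent The {\it jump} of $u\in ppsl_2$ at a point is the piece after the point minus the piece before it, an element of $sl_2$. The jumps sum to zero, are otherwise arbitrary, and determine $u$ modulo $sl_2$. For a horocycle $v$, put
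$$N_v=\delta_v^{-1}\bigl(1-\cos(\theta-s_v)\bigr)\in sl_2 .$$
This vector spans the elements of $sl_2$ with zero 1-jet at $s_v$, and $g_*N_v=N_{gv}$. Any three $N_v$ with distinct centers form a basis of $sl_2$.

\medskip

\noindent For a set $\HH$ of horocycles with distinct centers, let $K(\HH)$ be the space of $C^1$ elements of $ppsl_2$ with breakpoints among these centers, modulo $sl_2$. The jump of such an element at $s_v$ is a multiple $j_vN_v$, so
\begin{equation}\label{K}
K(\HH)=\Bigl\{(j_v)_{v\in\HH}\text{ finitely supported}:\ \sum j_vN_v=0\Bigr\}.
\end{equation}
We write $K(P)$ or $K(\tau)$ when $\HH$ decorates a polygon or a tessellation. For an $n$-gon, $\dim K(P)=n-3$.

\medskip

\noindent If $Q$ is the quadrilateral around $e\in\tau$, then $K(Q)$ is a line. Every other edge $e'$ has both ends in a single closed arc between consecutive vertices of $Q$, so $\dl_{e'}$ vanishes on $K(Q)$. By Lemma \ref{rigid}, $\dl_e$ does not. The {\it wavelet} $\vartheta_e\in K(Q)$ is therefore determined by
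\begin{equation}\label{dual}
\dl_e(\vartheta_e)=1,\qquad \dl_{e'}(\vartheta_e)=0\quad(e'\ne e).
\end{equation}
Up to a global choice of sign, these are the wavelets used in \cite[\S\S4, 7]{FP} for $\tau_*$ and its flip. By counting dimensions, the wavelets of the diagonals of a polygon $P$ of $\tau$ form a basis of $K(P)$. Hence all the wavelets form a basis of $K(\tau)$.

\medskip

\noindent A formal sum $\sum\chi_e\,\dl_e$ is thus the same as a linear map on $K(\tau)$, and a formal $k$-form is an alternating $k$-linear map. A flip does not change $K(\tau)$. Two formal sums agree under the Ptolemy substitution exactly when they define the same map.

\medskip

\noindent For a {\it framing} $\F$, that is, a triple of distinct points of $\Sone$, let $\Pi_\F u$ be $u$ minus the element of $sl_2$ which agrees with $u$ on $\F$. Put $\bar\vartheta_e=\Pi_\F\vartheta_e$. Then the series (\ref{xi}) is the linear map $\Pi_\F$ on $K(\tau)$. This already gives the flip invariance of \cite{FP}, at every tessellation. We write $\xi$ for $\xi_\F$ modulo $sl_2$.

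\section{Invariance under the full group}

\noindent Fix a root triangle of $\tau$. We sum (\ref{xi}) along the directed set of polygons $P$ of $\tau$ containing the root. The partial sum $\xi^P_\F$ runs over the sides and diagonals of $P$.

\medskip

\noindent Each edge $e$ cuts off an arc from the root, and we denote the length of this arc by $|e|$. By local finiteness, $|e|\to0$ as $e$ leaves every finite set. If $e$ is not a side of the root, it is one of the two outer sides of a triangle $(a,c,b)$, where $c$ lies in the arc cut off by $(a,b)$. We let $o(e)$ be the endpoint of $e$ other than $c$.

\begin{theorem}\label{conv}
Let $X=(u_p,m_p)$ be any tangent vector at any tessellation.

\noindent{\rm (a)} The series $\xi_\F(X)$ converges uniformly if and only if $p\mapsto u_p$ extends to a continuous vector field $u$ and $|e|\,m_{o(e)}\to0$. Its sum is then $\Pi_\F u$.

\noindent{\rm (b)} Suppose that $|e|\,m_{o(e)}\to0$ and $u_p=u(p)$, where $u$ is bounded and is continuous off a finite set disjoint from $\F$. Then the series converges to $\Pi_\F u$ locally uniformly off that set.

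\noindent{\rm (c)} The series converges in $C^1$ if and only if $X$ is induced by a $C^1$ vector field.
\end{theorem}

\begin{proof}
By (\ref{dual}) and Lemma \ref{rigid}, there is $Y_P\in sl_2$ such that $H_P=\xi_\F^P(X)+Y_P$ has the jets $X$ at the vertices of $P$. Thus $\xi^P_\F(X)=\Pi_\F H_P$.

Choose an affine coordinate on each of the three closed arcs cut off by the root. The change of chart multiplies lengths by bounded factors and alters $m_p$ by $O(|u_p|)$, so it does not affect the conditions in the theorem.

Let $(a,b)$ be a side of $P$ and $(a,c,b)$ the triangle beyond it. On $[a,b]$, the field $H_P$ is $C^1$ and piecewise quadratic, with a breakpoint only at $c$. Put $\alpha=c-a$, $\beta=b-c$ and
$$A=u_a+\frac{\alpha m_a}2,\qquad B=u_b-\frac{\beta m_b}2,\qquad C=\frac{\beta A+\alpha B}{\alpha+\beta}.$$
The jets at $a,b$ and the $C^1$ condition at $c$ give, for $0\le t\le1$,
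\begin{equation}\label{bez}
\begin{aligned}
H_P(a+\alpha t)&=(1-t)^2u_a+2t(1-t)A+t^2C,\\
H_P(c+\beta t)&=(1-t)^2C+2t(1-t)B+t^2u_b .
\end{aligned}
\end{equation}
These values are convex combinations of $u_a,A,B,u_b$. If $u_p=u(p)$, it follows that
$$\sup_{[a,b]}|H_P-u|\le\mathop{\rm osc}_{[a,b]}u+\tfrac12\max(|\alpha m_a|,|\beta m_b|).$$
The arcs $[a,b]$ become uniformly short as $P$ grows. This proves (b) and the sufficiency in (a).

Suppose conversely that the series converges uniformly. The values of $H_P$ at the root vertices do not depend on $P$, so $Y_P$ converges. Hence $H_P$ converges uniformly to a continuous $u$, and $u(p)=u_p$. Given $\epsilon>0$, choose $P_0$ so that $|H_P-u|<\epsilon$ for all $P\supseteq P_0$. Every edge $(a,b)$ which is not a diagonal of $P_0$ is a side of some such $P$. By (\ref{bez}),
$$|\alpha m_a|=|4H_P(a+\tfrac\alpha2)-3H_P(a)-H_P(c)|\le8\epsilon+4\mathop{\rm osc}_{[a,b]}u,$$
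and likewise for $\beta m_b$. This completes (a).

Finally, $H_P'$ is linear on $[a,c]$ and on $[c,b]$, with values $m_a,m_b$ at $a,b$ and
\begin{equation}\label{slope}
H_P'(c)=2\,\frac{u_b-u_a}{b-a}-\frac{\alpha m_a+\beta m_b}{\alpha+\beta}.
\end{equation}
If $X$ is induced by a $C^1$ field $u$, then $|H_P'-u'|\le3\mathop{\rm osc}_{[a,b]}u'$ on $[a,b]$, which gives $C^1$ convergence. Conversely, a $C^1$ limit of the $H_P$ has the jets $X$.
\end{proof}

\noindent An element of $\PR$ need not preserve the rationals, so to let it act we must decorate every point of the circle. Let ${\mathcal G}$ be the group of all transformations
$$\tilde f=(f,\rho):(s,\delta)\mapsto(f(s),\rho(s)\delta)$$
of the space of horocycles, where $f\in{\rm Homeo}_+(\Sone)$ and $\rho$ is any positive function. Every tessellation has the form $\tilde f(\tau_*)$ by \cite[Theorem 2.3]{Puniv}, and we pull $\xi_\F$ back by $\tilde f\mapsto\tilde f(\tau_*)$. We embed $\PR$ in $\mathcal G$ by taking $\rho$ to be the right derivative $f'$. Then $\PZ$ permutes $\HH_*$, and its right translations cover its action by flips.

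\medskip

\noindent A {\it tangent vector} to $\mathcal G$ is a pair $(\dot f,\dot\rho/\rho)$ of bounded functions, with $\dot f$ continuous off a finite set. At the identity this includes every element of $ppsl_2$, with any values assigned at the breakpoints. When $\dot f\circ f^{-1}$ has discontinuities, we take $\F$ to avoid them and read equalities off that finite set.

\begin{theorem}\label{inv}
On every tangent vector to $\mathcal G$ the series {\rm(\ref{xi})} converges, and
$$\xi_\F=\Pi_\F(df\circ f^{-1}).$$
Thus $\xi_\F$ descends to ${\rm Homeo}_+(\Sone)$ and is invariant under all right translations. In particular, it is invariant under $\PR$.
\end{theorem}

\begin{proof}
The induced tangent vector at $\tilde f(\tau_*)$ has $u_p=\dot f\circ f^{-1}(p)$ and bounded $m_p$, so Theorem \ref{conv} gives the formula. Right translation by an element covering $g$ replaces $f$ by $f\circ g$ and $(\dot f,\dot\rho/\rho)$ by $(\dot f\circ g,(\dot\rho/\rho)\circ g)$. This is again a tangent vector, with the same $\dot f\circ f^{-1}$.
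\end{proof}

\noindent The two series equated here are taken over $f(\tau_*)$ and $fg(\tau_*)$, which in general have no vertex in common.

\begin{corollary}
Consider the slice on which $f$ carries a fixed Farey triangle to $\F$. There $\xi_\F=df\circ f^{-1}$, and the Maurer-Cartan equation $d\xi_\F+\frac12[\xi_\F,\xi_\F]=0$ holds coefficient by coefficient. If a second such slice, with framing $\F'$, is parametrized by $f\mapsto hf$ with $h$ taking values in $\Mob$, then
$$\xi_{\F'}=h_*\xi_\F+dh\circ h^{-1}.$$
\end{corollary}

\begin{proof}
On the slice, $df\circ f^{-1}$ vanishes on $\F$. This gives the first assertion, and the last follows by the chain rule.

Let $e_1,e_2$ be edges, with normalized wavelets $\bar\vartheta_1,\bar\vartheta_2$, and put $\partial_i=\partial/\partial\log\lambda_{e_i}$. Varying these two coordinates gives a family of tessellations by Lemma \ref{family}. Each vertex $s_p$ moves smoothly, and $\partial_is_p=\bar\vartheta_i(s_p)$. The pieces of $\bar\vartheta_i$ are smooth in the parameters, and adjacent pieces differ by a smooth multiple of some $1-\cos(\theta-s_q)$. So $\bar\vartheta_i$ is jointly $C^1$ in $\theta$ and the parameters. The equality $\partial_1\partial_2s_p=\partial_2\partial_1s_p$ now reads
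$$\partial_1\bar\vartheta_2-\partial_2\bar\vartheta_1+[\bar\vartheta_1,\bar\vartheta_2]=0$$
at $s_p$. By continuity it holds on the whole circle.
\end{proof}

\section{Classification of local automorphic forms}

\noindent Let $M$ be a real vector space. An $M$-valued {\it $k$-form} $\chi$ assigns to every tessellation $\tau$ an alternating $k$-linear map $\chi_\tau$ from $K(\tau)$ to $M$. Its coefficients are the values $\chi_\tau(\vartheta_{e_1},\dots,\vartheta_{e_k})$. Define the distance between two edges as the number of triangles between them. We call $\chi$ {\it local} if there is an $R\ge1$ with the following two properties.

\begin{itemize}
\item A coefficient vanishes if two of the $e_i$ are more than $R$ apart.
\item Otherwise it depends only on the $e_i$ and on the decorated triangulated polygon in the disk formed by the edges within distance $R$ of $e_1$.
\end{itemize}

\noindent No continuity or M\"obius invariance is assumed. The Poincar\'e series over ${\rm PSL}_2(\Z)$ of any form of positive degree in finitely many lambda lengths is local. So is $\xi$, and so is the Weil-Petersson form
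$$\omega=-2\sum\bigl(\dl_a\wedge\dl_b+\dl_b\wedge\dl_c+\dl_c\wedge\dl_a\bigr),$$
summed over triangles with sides $a,b,c$ in clockwise order. The form $\omega$ is flip invariant \cite{Puniv}.

\medskip

\noindent For a horocycle $v$ of $\tau$, let $dh_v$ be the formal sum of the differentials of the lengths of the arcs into which $\tau$ cuts $v$. In the notation of (\ref{K}),
\begin{equation}\label{dh}
dh_v=-j_v .
\end{equation}
Indeed, we may take $v=1$. Then its center is $x=\infty$, arc length along it is measured by $x$, and $N_v=\partial/\partial x$. Represent an element of $K(\tau)$ by a field with zero 1-jet at $\infty$. This field is a constant $c_\pm$ near $x=\pm\infty$. The sum defining $dh_v$ telescopes to $c_+-c_-$, while $j_v=c_--c_+$.

\begin{theorem}\label{class}
Let $\chi$ be a local $M$-valued $k$-form which is invariant under flips.

\noindent{\rm (a)} If $k=1$, then $\chi=\sum_vz(v)\,dh_v$ for an $M$-valued function $z$ on the space of horocycles. Conversely, every such sum is local and flip invariant.

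\noindent{\rm (b)} Suppose that $k=1$, $M=ppsl_2/sl_2$, and each $\chi_\tau$ takes values in $ppsl_2(\tau)/sl_2$. Then $\chi=A\xi$ for a constant linear map $A:sl_2\to sl_2$, applied to each piece. If $\chi$ is $\Mob$-equivariant, it is a scalar multiple of $\xi$.

\noindent{\rm (c)} If $k=2$, then $\chi=\omega\otimes c$ for a constant $c\in M$.

\noindent{\rm (d)} If $k\ge3$, then $\chi=0$.
\end{theorem}

\noindent A {\it configuration} is a finite set of horocycles with distinct centers. Each configuration is contained in the decoration of some tessellation, as one sees by moving Farey vertices to its centers by a homeomorphism. Any triangulation of its convex hull can then be reached by finitely many flips. Two elements of $K(\tau)$ are {\it separated} if their breakpoints lie in two closed arcs with at most one common point.

\begin{lemma}\label{indep}
Let $\chi$ be local and flip invariant.

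\noindent{\rm (i)} For a configuration $P$, the restriction $\chi_P$ of $\chi_\tau$ to $K(P)$ is the same for all $\tau$ whose decoration contains $P$.

\noindent{\rm (ii)} $\chi_\tau$ vanishes whenever two of its arguments are separated.
\end{lemma}

\begin{proof}
(i) Triangulate $P$, and form a {\it collar} by attaching $R+1$ full layers of decorated triangles. By locality and flip invariance, all $\tau$ containing the horocycles of a given collar have the same restriction to $K(P)$. Two collars with no common center outside $P$ lie together in some decoration, and so give the same restriction. Any two collars are disjoint in this sense from a third. Every $\tau$ containing $P$ contains the horocycles of a collar, so (i) follows.

(ii) Let $P_1,P_2$ be the sets of breakpoints of the two arguments. Cut the circle in a gap between the two arcs, and index so that $p=\max P_1\le\min P_2$. Choose $R+1$ vertices in this gap and join them to $p$. These geodesics separate the convex hulls of $P_1$ and $P_2$. After flips, they and the sides of both hulls are edges of $\tau$. The two arguments are then combinations of wavelets more than $R$ apart.
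\end{proof}

\begin{lemma}\label{linear}
Let $\HH$ be a set of at least three horocycles with distinct centers, and let $W$ be a vector space.

\noindent{\rm (i)} Every linear map $K(\HH)\to W$ has the form $j\mapsto\sum j_vy(v)$. It is zero if and only if $y(v)=L(N_v)$ for a linear map $L:sl_2\to W$, which is then unique.

\noindent{\rm (ii)} Suppose that $J_v:K(\HH)\to W$ are linear maps such that $J_v(j)=0$ whenever $j_v=0$, and $\sum_vJ_v(j)=0$. Then $J_v(j)=j_vL(N_v)$ for a linear map $L:sl_2\to W$.
\end{lemma}

\begin{proof}
By (\ref{K}), $K(\HH)$ is the kernel of the surjection $j\mapsto\sum j_vN_v$ onto $sl_2$, which gives (i). In (ii), the first hypothesis gives $J_v(j)=j_vy(v)$, and (i) applies by the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
(a) Let $B$ be a configuration of three horocycles. For $v$ centered off $B$, let $j^{v,B}$ be the element of $K(B\cup\{v\})$ with $j_v=1$, and put $z_B(v)=\chi_{B\cup\{v\}}(j^{v,B})$. If $P$ is centered off $B$ and $j\in K(P)$, then $j=\sum j_vj^{v,B}$, since the difference lies in $K(B)=0$. Thus
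$$\chi_P(j)=\sum j_vz_B(v).$$
If $B'$ is a triple centered off $B$, then $j^{v,B}-j^{v,B'}\in K(B\cup B')$ depends linearly on $N_v$. Hence $z_B(v)=z_{B'}(v)+L(N_v)$ wherever both sides are defined. Fix $B,B'$ and use this formula to extend $z_B$ to a function $z$ on all horocycles.

Given any $P$, choose a triple $B''$ centered off $P$, $B$ and $B'$. Then $z-z_{B''}$ is linear in $N_v$ off $B\cup B''$, and also off $B'\cup B''$. The two linear maps agree on the overlap, so they are equal. Therefore $\chi_P(j)=\sum j_vz(v)$, and (\ref{dh}) gives (a) after a change of sign. The converse is immediate from (\ref{dh}).

\medskip

\noindent (b) Let $j\in K(\tau)$ have support $P$. If $x$ is not a center of $P$, some tessellation containing $P$ does not have $x$ as a vertex. By Lemma \ref{indep}(i), $\chi_\tau(j)$ has no jump at $x$. Lemma \ref{linear}(ii) therefore applies to the jumps of $\chi_\tau(j)$, and gives $\chi_\tau=A_\tau\xi$.

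The map $A_\tau$ is determined by $\chi_P$ for any five horocycles $P$ of $\tau$. Given two tessellations, there is a third sharing five horocycles with each, so $A_\tau$ is constant. Equivariance means that $A$ commutes with the adjoint action, and then $A$ is a scalar.

\medskip

\noindent (c) Fix $\tau$, and let $b$ be any $M$-valued alternating bilinear map on $K(\tau)$ which vanishes on separated pairs. We claim that $b=\omega_\tau\otimes c$ for some $c\in M$.

For $j\neq0$, write $b(j,j')=\sum_wj'_wy(w)$. Let $I$ be a closed arc between consecutive breakpoints of $j$. If $j'$ is supported in $I$ with either endpoint removed, then $j$ and $j'$ are separated. Applying Lemma \ref{linear}(i) to these two half-open arcs, we get a single linear map $L_I$ with $y(w)=L_I(N_w)$ for all $w$ centered in $I$.

Let $J_v(j)\in{\rm Hom}(sl_2,M)$ be the map $L_I$ just after $s_v$ minus the one just before. It is independent of the choice of $y$, and it is linear in $j$, since each $L_I$ is determined by $y$ on any subarc. The hypotheses of Lemma \ref{linear}(ii) hold, so $J_v(j)=j_v\gamma(N_v,\cdot)$ for an $M$-valued bilinear map $\gamma$ on $sl_2$. Moreover $\gamma(N_v,N_v)=0$, because both adjacent maps $L_I$ send $N_v$ to $y(v)$. Ordering the horocycles by cutting the circle at a point outside $\tau^0$, we obtain
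$$b(j,j')=b_\gamma(j,j'):=\sum_{v<w}j_vj'_w\,\gamma(N_v,N_w),$$
and the construction just given recovers $\gamma$ from $b_\gamma$.

The same sum over all pairs $(v,w)$ is zero, as are its diagonal terms. Hence $b_\gamma(j',j)=-b_{\gamma^t}(j,j')$, where $\gamma^t$ is the transpose. Since $b$ is alternating, $\gamma=\gamma^t$. A quadratic form on $sl_2$ vanishing on infinitely many lines of the nilpotent cone is a multiple of the Killing form. So $\gamma$ is the Killing form times an element of $M$, that is, $b=b_0\otimes c_0$ for a real form $b_0$ independent of $b$. By Lemma \ref{indep}(ii) this applies also to $\omega_\tau\ne0$, and the claim follows.

Thus $\chi_\tau=\omega_\tau\otimes c_\tau$. The form $\omega$ is nonzero on $K(P)$ for every pentagon $P$, because its two diagonals bound a common triangle. As in (b), $c_\tau$ is therefore constant.

\medskip

\noindent (d) Fix all but the first two arguments. By the claim, what remains is $\omega_\tau\otimes c$. Choose a pentagon $P$ centered in an open arc containing no breakpoint of the third argument. Every element of $K(P)$ is separated from that argument, so $\omega_\tau\otimes c$ vanishes on $K(P)$. Hence $c=0$.
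\end{proof}

\section{The universal $E_2$ form}

\noindent The form $\xi$ vanishes along $\Mob$, so it does not restrict to $E_2(z)dz$. To obtain a form which does, we use coefficients that depend on all the horocycles at once.

\medskip

\noindent Let $BV$ be the Banach algebra of everywhere defined complex functions of bounded variation on $\Sone$, and let $\langle\psi\rangle$ be the mean value of $\psi$. Let $G$ be the group of absolutely continuous $f\in{\rm Homeo}_+(\Sone)$ whose right derivative $f'$ exists everywhere and has $\log f'\in BV$. It contains $\PR$ and the smooth diffeomorphisms, and it lies in $\mathcal G$ by $\rho=f'$. Put $\kappa=3/\pi$.

\begin{lemma}\label{count}
For $\psi\in BV$ and ${\rm Re}\,\sigma>1$,
$$\sum_{v\in\HH_*}\psi(s_v)\,\delta_v^\sigma=\frac{\kappa\langle\psi\rangle}{\sigma-1}+\mu_\sigma(\psi),$$
where $\sigma\mapsto\mu_\sigma\in BV^*$ is holomorphic for ${\rm Re}\,\sigma>\frac12$. The functional $\mu=\mu_1$ is continuous along sequences which are bounded in $BV$ and converge pointwise.
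\end{lemma}

\begin{proof}
For $r\ge1$ write
$$\sum_{w\in\Z^2,\ 0<|w|\le r}\psi(2\arg w)=\pi r^2\langle\psi\rangle+R_\psi(r).$$
If $\psi$ is the indicator of an interval, we are counting lattice points in two sectors of perimeter $O(r)$, so $R_\psi(r)=O(r)$ uniformly. A bounded monotone function on $[0,2\pi)$ is a constant plus an integral of such indicators. Hence $|R_\psi(r)|\le Cr\|\psi\|_{BV}$ in general. By partial summation,
$$2\zeta(2\sigma)\sum_{v\in\HH_*}\psi(s_v)\delta_v^\sigma=\frac{\pi\sigma\langle\psi\rangle}{\sigma-1}+2\sigma\int_1^\infty R_\psi(r)\,r^{-2\sigma-1}dr .$$
This proves the first assertion, as $\pi/(2\zeta(2))=\kappa$. The second follows by dominated convergence.
\end{proof}

\noindent For $\phi\in BV$ and $f\in G$, define $E_\phi(f)$ to be the constant term at $\sigma=1$ of the Eisenstein series in holographic coordinates
$$\sum_{v\in\tilde f(\HH_*)}\phi(s_v)\,\delta_v^\sigma .$$
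It depends only on the set $\tilde f(\HH_*)$, so it is {\it automorphic}: $E_\phi(ft)=E_\phi(f)$ for $t\in\PZ$. Put $f^*\phi=(\phi\circ f)f'$. Applying Lemma \ref{count} to $(\phi\circ f)(f')^\sigma$, which is an entire $BV$-valued function of $\sigma$, gives
\begin{equation}\label{E}
E_\phi(f)=\mu(f^*\phi)+\kappa\langle f^*\phi\cdot\log f'\rangle .
\end{equation}
The chain rule and a change of variable then give, for $g\in G$,
\begin{equation}\label{left}
E_\phi(gf)=E_{g^*\phi}(f)+\kappa\langle g^*\phi\cdot\log g'\rangle .
\end{equation}
Let $g_t$ be a family through the identity with velocity $u$, which is smooth on each closed arc of a fixed finite partition. Write $D_uF(f)=\frac d{dt}F(g_tf)|_{t=0}$. For smooth $\phi$ we may differentiate (\ref{left}) in $BV$, and we get
\begin{equation}\label{D}
D_uE_\phi=E_{(u\phi)'}+\kappa\langle u'\phi\rangle .
\end{equation}

\noindent Put $a_n=E_{e^{in\theta}}$, so that $\bar a_n=a_{-n}$. Let $\xi_n$ be the $n$th Fourier coefficient of the Maurer-Cartan form $df\circ f^{-1}$, and define
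$${\mathcal E}=2\sum_{n\ge1}n\,a_{-n}\,\xi_{-n}.$$
This converges whenever $u=\dot f\circ f^{-1}$ has $u''\in L^2$, since $\sum_{n\ge1} n\xi_{-n}e^{-in\theta}$ then converges in $BV$. In particular it converges on $sl_2$ and on all wavelets.

\begin{theorem}\label{E2}
{\rm (a)} The restriction of $\mathcal E$ to $\Mob$ is $E_2(z)dz$. Here $z=w_2/w_1$, where $w_1,w_2\in\C$ are the columns of the matrix, and
$$E_2(z)=1-24\sum_{n\ge1}\sigma_1(n)e^{2\pi inz}-\frac3{\pi\,{\rm Im}\,z}.$$

\noindent{\rm (b)} Two $C^1$ elements $f_1,f_2\in G$ satisfy $a_n(f_1)=a_n(f_2)$ for all $n\ne0$ if and only if $f_1^{-1}f_2\in\PZ$. Right translation by a $C^1$ element of $G$ preserves $\mathcal E$ if and only if this element lies in $\PZ$.
\end{theorem}

\begin{proof}
(a) We have $\delta_ve^{-is_v}=v^{-2}$. Hecke's formula \cite[\S2.3]{Z} says that $E_2(z)$ is the limit of $\frac12\sum_{(c,d)=1}(cz+d)^{-2}|cz+d|^{-2\epsilon}$ as $\epsilon\to0$. So $a_{-1}=w_1^{-2}E_2(z)$ on $\Mob$. The field $u=\xi_{-1}e^{-i\theta}+\xi_0+\xi_1e^{i\theta}$ moves a horocycle $w$ with velocity
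$$\dot w=\tfrac12\bigl(iu(s_w)-u'(s_w)\bigr)w=\tfrac i2\xi_0w+i\xi_{-1}\bar w .$$
Since ${\rm Im}(\bar w_1w_2)=1$, this gives $dz=2w_1^{-2}\xi_{-1}$. Hence ${\mathcal E}=2a_{-1}\xi_{-1}=E_2(z)dz$.

(b) We already know that the $a_n$ are automorphic. Suppose that they agree at $f_1$ and $f_2$ for $n\neq0$. Then $E_\phi(f_1)-E_\phi(f_2)$ is a fixed multiple of $\langle\phi\rangle$ for all smooth $\phi$. Let $\phi$ run through bumps of height one and variation two shrinking to a point $x$. By (\ref{E}) and Lemma \ref{count}, $E_\phi(f)$ tends to $E_{{\bf 1}_x}(f)$. This is $\delta_v$ if $\tilde f(\HH_*)$ has a horocycle $v$ centered at $x$, and is zero otherwise. So $\tilde f_1(\HH_*)=\tilde f_2(\HH_*)$, and $t=f_1^{-1}f_2$ permutes $\HH_*$.

The lambda length of the image under $t$ of a Farey edge $(p,q)$ is therefore a positive integer. By (\ref{lam}), it equals
$$\frac{|\sin\frac12(t(p)-t(q))|}{|\sin\frac12(p-q)|\sqrt{t'(p)t'(q)}},$$
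which tends to 1 as the edge shrinks, because $t$ is $C^1$. So it is 1 on every edge other than the diagonals of some polygon $P$ of $\tau_*$. On the arc cut off by a side of $P$, it follows that $t$ agrees on all Farey horocycles with a single $g\in\Mob$. This $g$ takes a basis of $\Z^2$ to a basis, so $g\in{\rm PSL}_2(\Z)$, and $t=g$ on the arc by continuity. Hence $t\in\PZ$.

Finally, the $\xi_{-n}$ with $n\ge1$ are independent and right invariant. So $t$ preserves $\mathcal E$ exactly when it preserves every $a_{-n}$ with $n\geq1$, and then it preserves their conjugates too.
\end{proof}

\begin{remark}
The $C^1$ hypothesis in (b) is needed. Take a hyperbolic element of ${\rm PSL}_2(\Z)$ on one arc between its fixed points, and the identity on the other. The resulting map permutes $\HH_*$ but has irrational breakpoints.
\end{remark}

\section{The bosonic automorphic representation}

\noindent As in \cite[\S8]{FP}, let $V=\C[e^{\pm i\theta}]$, with $sl_2$ acting by differentiation. The constant function $1$ is invariant. The infinite symmetric power is used heuristically in \cite{FP}, and we define it by
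$$S^\infty V=\varinjlim S^kV ,$$
where the maps are multiplication by this invariant vector. It is the polynomial algebra on the generators $e^{in\theta}$, $n\neq0$, which is the Fock space of the left and right oscillators of one free boson. The algebra $sl_2$ acts on it by derivations.

\medskip

\noindent Write $D_m$ for $D_u$ with $u=e^{im\theta}$, extending complex linearly. By (\ref{D}),
\begin{equation}\label{witt}
D_ma_n=i(m+n)\,a_{m+n}+i\kappa m\,{\bf 1}_{m+n=0}.
\end{equation}

\begin{theorem}\label{boson}
The automorphic functions $a_n$, $n\in\Z$, are algebraically independent on $\PR$, and even on its $C^1$ elements with rational breakpoints. The map
$$\iota(1)=1,\qquad\iota(e^{in\theta})=-\frac{|n|}\kappa\,a_n\quad(n\ne0)$$
extends to an $sl_2$-equivariant isomorphism
$$S^\infty V\approx\C[a_n:n\ne0],$$
under which $V$ is the submodule generated by the extensions $a_{-1},a_1$ of the lift of $E_2$ and its conjugate. The $sl_2$-action extends to the Witt algebra by {\rm(\ref{witt})}. The larger algebra generated by $1$ and all $E_\phi$ with $\langle\phi\rangle=0$ is stable under left translation by $G\supseteq\PR$.
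\end{theorem}

\begin{proof}
Let $\phi$ be a trigonometric polynomial such that $D_uE_\phi$ vanishes at the identity for all $C^1$ fields $u\in ppsl_2(\tau_*)$. We claim that $\phi=0$.

Fix $v\in\HH_*$ with center $p$. Consider the tangent vector at $\tau_*$ with $m_p=1$ and all other components zero, and its interpolants $H_P$ from Section 2 along an exhausting sequence of polygons. Eventually $H_P$ is supported on the two arcs adjacent to $p$, and these shrink to $p$. By (\ref{slope}), on each of these arcs its derivative in the affine coordinate is piecewise linear, passing from $1$ through a value in $[-1,0]$ to $0$. Hence $(H_P\phi)'$ is bounded in $BV$ and tends pointwise to $\phi(p){\bf 1}_p$. By (\ref{D}) and Lemma \ref{count},
$$0=\mu\bigl((H_P\phi)'\bigr)+\kappa\langle H_P'\phi\rangle\longrightarrow\phi(p)\,\delta_v .$$
So $\phi$ vanishes at every rational point, which proves the claim.

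For each $N$, the differentials of $a_{-N},\dots,a_N$ at the identity are thus linearly independent on one of the finite-dimensional families of Lemma \ref{family}. The image of this family under $(a_0,\dots,a_N)$ contains an open subset of $\R\times\C^N$. This proves algebraic independence.

It remains to check equivariance on $V$. Let $|m|\le1$ and $n\ne0$. The field $e^{im\theta}$ sends $e^{in\theta}$ to $ine^{i(m+n)\theta}$. If $m+n\ne0$, this agrees with (\ref{witt}) under $\iota$, because $|n|(m+n)=n|m+n|$. If $m+n=0$, both sides are the constant $-im$. Repeated application of $D_{\pm1}$ to $a_{\pm1}$ yields nonzero multiples of $1$ and of every $a_n$ with $n\ne0$. The last two assertions follow from (\ref{witt}), in which $a_0$ never occurs on the right, and from (\ref{left}).
\end{proof}

\noindent The passage to the universal group is essential here. On $\Mob$, the functions $a_{-1},a_{-2},\dots$ are lifts of almost holomorphic modular forms. These are polynomials in $E_2,E_4,E_6$ \cite[\S5]{Z}, so any four of them are algebraically dependent.

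\medskip

\noindent We finally show why Theorem \ref{boson} concerns the Witt algebra and $\PR$ rather than $ppsl_2$. Let $Y=1$ be the rotation field, and let $X=\max(\sin\theta,0)$ and $\hat X=\max(-\sin\theta,0)$ be the two earthquakes along the Farey edge with endpoints $\theta=0,\pi$. Their flows lie in $\PR$. Call a function $F$ on $\PR$ {\it smooth} if $F(e^{t_1u_1}\cdots e^{t_ku_k}f)$ is smooth in $(t_1,\dots,t_k)$ for all $f$, all $k$ and all $u_i\in\{Y,X,\hat X\}$.

\begin{proposition}\label{nogo}
Let $W$ be a space of smooth functions on $\PR$ which is stable under left translation by rotations. Let $\varpi$ be a representation of $ppsl_2(\tau_*)$ on $W$ with $\varpi(u)=D_u$ for $u=Y,X,\hat X$. Then $\varpi=0$.
\end{proposition}

\begin{proof}
Put $U_aF(f)=F(e^{aY}f)$ and
$$X_c=\sin(\theta+c)\,{\bf 1}_{[0,\pi]}=X\cos c+[Y,X]\sin c,$$
so that $dX_c/dc=[Y,X_c]$. For $F\in W$ and $f\in\PR$, the function
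$$T(a,b,c)=\bigl(U_{-a}\,\varpi(X_c)\,U_bF\bigr)(f)$$
is smooth, since $\varpi(X_c)=D_X\cos c+[D_Y,D_X]\sin c$. By equality of mixed partials, its three partial derivatives are obtained by replacing $\varpi(X_c)$ with $-D_Y\varpi(X_c)$, with $\varpi(X_c)D_Y$, and with $\varpi([Y,X_c])$. These sum to zero on $W$. Therefore $T(0,0,0)=T(\pi,\pi,\pi)$.

Now $X_\pi=-X$ and $U_{-\pi}D_XU_\pi=D_{\hat X}$, so this equality says $D_X=-D_{\hat X}$ on $W$. The ideal $\ker\varpi$ thus contains $|\sin\theta|$, which is a nonzero element of $sl_2$ on each half circle. Let $I$ be an arc with rational endpoints in either half. Bracketing with $sl_2\cdot{\bf 1}_I$ and using the simplicity of $sl_2$, we see that $\ker\varpi$ contains $sl_2\cdot{\bf 1}_I$. These subspaces span $ppsl_2(\tau_*)$.
\end{proof}

\section{Future perspectives}

\noindent The obstruction in Proposition \ref{nogo} is that conjugation in the group moves breakpoints, while the bracket of $ppsl_2$ leaves them in place. It does not affect the current algebra representations of \cite{VGG} discussed in \cite{FP}, but it shows that they cannot arise by differentiating translations of smooth functions. Theorem \ref{boson} realizes the state space of the free boson by automorphic functions. An automorphic description of its inner product and vertex operators remains to be found, and the conjecture of \cite{FP} on the Monster remains open.

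\end{document}
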